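\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}

\title{Largest $t$-intersecting families without long chains: the odd case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is \emph{$t$-intersecting} if any two members share at least $t$ elements, and \emph{$k$-Sperner} if it contains no chain of $k+1$ sets. Frankl conjectured that, for odd $n+t$, the largest size of a family with both properties is given by an extremal problem on shadows. Balogh, Linz and Patk\'os proposed an answer to that problem for large $n$, which Yang and Zhang recently refuted. We prove Frankl's conjecture and solve the shadow problem for all $n,t,k$ with $n+t$ odd. For $t,k\geq 2$ we also determine the extremal families. Each is cut out of $k+1$ consecutive layers by one of the families in the complete intersection theorem. We end with some open questions.
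\end{abstract}

\section{Introduction}

A family $\F$ of subsets of $[n]=\{1,\dots,n\}$ is \emph{$t$-intersecting} if $|A\cap B|\geq t$ for all $A,B\in\F$, and \emph{intersecting} if this holds with $t=1$. It is \emph{$k$-Sperner} if it contains no chain of $k+1$ distinct sets. Each condition is well understood on its own: Erd\H{o}s~\cite{erdos} extended Sperner's theorem to $k$-Sperner families, and Katona~\cite{katona} found the largest $t$-intersecting families. The first result combining the two dates from 1968.

\begin{theorem}[Milner~\cite{milner}]
A $t$-intersecting antichain of subsets of $[n]$ has at most $\binom{n}{\lceil (n+t)/2\rceil}$ members.
\end{theorem}

Frankl~\cite{frankl90} solved the case $t=1$ for every $k$, and later~\cite{frankl21} raised the problem for general $t$ and $k$. The answer depends on the parity of $n+t$. For even $n+t$ the natural candidate is a union of $k$ consecutive layers, and Balogh, Linz and Patk\'os~\cite{blp} proved it optimal for fixed $t,k$ and large $n$. This paper deals with odd $n+t$, where partial layers appear and even the right candidate was unknown.

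\subsection{Families without long chains}

Let $n>t\geq1$ and $k\geq 1$, with $n+t$ odd, and put
$$q=\frac{n+t-1}{2},\qquad h=n-q=\frac{n-t+1}{2}.$$
Write $\cL_i$ for the layer of $i$-element subsets of $[n]$ and $\ell_i=|\cL_i|$, so that $\ell_i=0$ unless $0\leq i\leq n$. For $\X\subseteq\cL_i$, let $\nabla^s\X$ and $\partial^s\X$ be the families of sets in $\cL_{i+s}$ and $\cL_{i-s}$, respectively, that are comparable with a member of $\X$.

The union of the layers $\cL_{q+1},\dots,\cL_{q+k}$ is $t$-intersecting and $k$-Sperner, but it can often be improved by an exchange at its boundary. Given a $t$-intersecting $\G\subseteq\cL_q$, let
$$\F(\G)=\G\cup\cL_{q+1}\cup\dots\cup\cL_{q+k-1}\cup\left(\cL_{q+k}\setminus\nabla^k\G\right).$$
This family is $k$-Sperner. It is also $t$-intersecting, because two sets whose sizes add up to at least $2q+1=n+t$ share $t$ elements. The best gain from such an exchange is
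$$g(n,t,k)=\max\left\{|\G|-|\nabla^k\G| : \G\subseteq\cL_q \text{ is $t$-intersecting}\right\}.$$
Frankl conjectured that no other construction does better. We give the formulation from~\cite{blp}.

\begin{conj}[Frankl~\cite{frankl21}]\label{franklconj}
If $n+t$ is odd, then every $t$-intersecting $k$-Sperner family of subsets of $[n]$ has size at most $g(n,t,k)+\sum_{i=1}^k\ell_{q+i}$.
\end{conj}

The conjecture leaves the value of $g(n,t,k)$ open. For $0\leq r\leq h-1$ define
$$\A_r=\{A\subseteq[n]:|A\cap[t+2r]|\geq t+r\},\qquad \G_r=\A_r\cap\cL_q,\qquad \F_r=\F(\G_r).$$
The $\A_r$ are the families of Frankl~\cite{frankl78} that occur in the complete intersection theorem of Ahlswede and Khachatrian~\cite{ak97}. Since $q\geq t+r$, we have $\nabla^s\G_r=\A_r\cap\cL_{q+s}$ for all $s\geq0$. The two extreme choices $\F_0$ and $\F_{h-1}$ were compared in~\cite{blp}, which led to the following conjecture.

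\begin{conj}[Balogh--Linz--Patk\'os~\cite{blp}]\label{blpconj}
If $n+t$ is odd and $n$ is large in terms of $t$ and $k$, then $\F_0$ is a largest $t$-intersecting $k$-Sperner family.
\end{conj}

Yang and Zhang~\cite{yz} disproved this for $(t-1)(k-1)\geq2$ by showing that $\F_1$ is larger than $\F_0$. Our main result proves Conjecture~\ref{franklconj} and gives the exact answer, with no restriction on the parameters.

\begin{theorem}\label{main}
Let $n>t\geq 1$ and $k\geq1$, with $n+t$ odd.
\begin{enumerate}[itemsep=2pt,topsep=2pt]
\item[(a)] The largest size of a $t$-intersecting $k$-Sperner family of subsets of $[n]$ is
$$g(n,t,k)+\sum_{i=1}^k\ell_{q+i}=\max_{0\leq r\leq h-1}|\F_r|.$$
\item[(b)] If $t,k\geq2$, then every $t$-intersecting $k$-Sperner family of this size is obtained from one of the $\F_r$ by permuting the ground set.
\end{enumerate}
\end{theorem}

The sequence $|\F_r|$ need not be unimodal, but only two values of $r$ have to be compared. Let $r^*$ be the least $r$ with $|\F_{r+1}|<|\F_r|$, and let $r^*=h-1$ if there is none. Claim~\ref{difference} gives an explicit test for this inequality.

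\begin{theorem}\label{whichr}
\begin{enumerate}[itemsep=2pt,topsep=2pt]
\item[(a)] The maximum of $|\F_r|$ is attained at $r=r^*$ or at $r=h-1$.
\item[(b)] If $n\geq5tk^3$, then it is attained at $r=\lfloor(t-1)(k-1)/2\rfloor$, and for $k\geq 2$ only there.
\end{enumerate}
\end{theorem}

In particular, every $\F_r$ is the unique extremal family for suitable parameters. Also, Conjecture~\ref{blpconj} is true exactly when $(t-1)(k-1)\leq1$, so it holds for $t=k=2$, the one case not covered by~\cite{frankl90,milner,yz}.

\subsection{Shadows of intersecting families}

After taking complements, $g(n,t,k)$ measures by how much an intersecting family of $h$-sets can outnumber its $k$-th shadow. Katona's intersecting shadow theorem~\cite{katona} says that for $k=1$ it cannot outnumber it at all. For $k>h$ the shadow is empty, and the answer is the Erd\H{o}s--Ko--Rado theorem~\cite{ekr}. We solve the problem for every $k$. For $1\leq j\leq h$ let
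$$\HH_j=\{A\in\cL_h:|A\cap[2j-1]|\geq j\}.$$

\begin{theorem}\label{shadow}
Let $h,k\geq1$ and $n\geq2h$, and let $\HH\subseteq\cL_h$ be intersecting.
\begin{enumerate}[itemsep=2pt,topsep=2pt]
\item[(a)] We have $|\HH|-|\partial^k\HH|\leq\max_{1\leq j\leq h}\left(|\HH_j|-|\partial^k\HH_j|\right)$.
\item[(b)] If $n>2h$, $k\geq2$ and equality holds, then $\HH$ is obtained from one of the $\HH_j$ by permuting the ground set.
\end{enumerate}
\end{theorem}

Our use of Hall's theorem is in the spirit of the work of Balogh, Pet\v{r}\'{i}\v{c}kov\'{a} and Wagner~\cite{bpw} on comparable pairs in posets. Following Kleitman~\cite{kleitman}, they compare two layers by applying Hall's theorem to the comparable pairs between them, and they compress an optimal family towards the middle. They also show that a union of central layers can be beaten by exchanging sets at its boundary. In Section~\ref{secA} we apply Hall's theorem to every pair of layers at distance $k$. Together with a theorem of Lehman and Ron~\cite{lr}, this shows that the exchange producing $\F(\G)$ is the only one that can help. In Section~\ref{secShadow} we compress towards the middle, but the objects that move are the lattice walks encoding the sets. The use of walks and reflections goes back to Frankl~\cite{frankl78,frankl87}. The device of building two new families, one of which must be as good as the old one, is familiar from Ahlswede and Khachatrian~\cite{ak97,ak99}.

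Other refinements of Katona's shadow theorem can be found in~\cite{fk,lm}. Gu and Wu~\cite{gw} recently showed that the families $\A_r$ also solve the $t$-intersection problem for sets of bounded size.

\section{Proof of Theorem~\ref{main} (a)}\label{secA}

In this section we prove Conjecture~\ref{franklconj}, and then evaluate $g(n,t,k)$ using Theorem~\ref{shadow}. The proof of that theorem, in Section~\ref{secShadow}, is independent of the other sections.

For a family $\U$ we write $\U_i=\U\cap\cL_i$. For $\X\subseteq\cL_i$, form the bipartite graph of comparable pairs between $\X$ and $\cL_{i+k}$, and let $\nu(\X)$ be the size of its largest matching. By the defect form of Hall's theorem,
\begin{equation}\label{hall}
\delta(\X):=|\X|-\nu(\X)=\max_{\G\subseteq\X}\left(|\G|-|\nabla^k\G|\right).
\end{equation}
A chain is \emph{saturated} if consecutive members differ by one element. The next result turns a matching into disjoint saturated chains.

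\begin{theorem}[Lehman--Ron~\cite{lr}]\label{lehmanron}
Let $i<i'$. Suppose that $X_1,\dots,X_m\in\cL_i$ are distinct, that $Y_1,\dots,Y_m\in\cL_{i'}$ are distinct, and that $X_s\subset Y_s$ for every $s$. Then there are $m$ pairwise disjoint saturated chains, each starting in $\{X_1,\dots,X_m\}$ and ending in $\{Y_1,\dots,Y_m\}$.
\end{theorem}

\begin{lemma}\label{halllemma}
Let $\F$ be a $k$-Sperner family, and let $\U$ consist of all sets that contain a member of $\F$. Then $|\F|\leq\sum_{i=0}^n\delta(\U_i)$.
\end{lemma}

\begin{proof}
For $1\leq s\leq k+1$ let $\V^s$ be the family of sets $A$ such that some chain of $s$ members of $\F$ consists of subsets of $A$. Each $\V^s$ is closed under taking supersets, $\V^1=\U$, and $\V^{k+1}=\emptyset$. Let $\nabla\V^s$ be the family of sets obtained by adding one new element to a member of $\V^s$. Then $\V^{s+1}\subseteq\nabla\V^s\subseteq\V^s$. Put $\Z^s=\nabla\V^s\setminus\V^{s+1}$.

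Let $A\in\F$, and take the largest $s$ with $A\in\V^s$. Then $A\notin\nabla\V^s$, since otherwise $A$ would extend a chain of $s$ members of $\F$. Hence
$$|\F|\leq\sum_{s=1}^k\left(|\V^s|-|\nabla\V^s|\right)=\sum_{s=1}^k\left(|\V^s|-|\V^{s+1}|-|\Z^s|\right)=|\U|-\sum_{s=1}^k|\Z^s|.$$
Regroup the subtracted sets by letting $\Z(i)=\bigcup_{s=1}^k(\Z^s\cap\cL_{i+s})$. This gives
\begin{equation}\label{cuts}
|\F|\leq\sum_{i=0}^n\left(|\U_i|-|\Z(i)|\right).
\end{equation}

Every saturated chain $A_0\subset\dots\subset A_k$ with $A_0\in\U_i$ meets $\Z(i)$. Indeed, let $s\geq1$ be least with $A_s\notin\V^{s+1}$; it exists because $\V^{k+1}$ is empty. Then $A_{s-1}\in\V^s$, so $A_s\in\Z^s$. By Theorem~\ref{lehmanron} there are $\nu(\U_i)$ disjoint chains of this kind. Thus $|\Z(i)|\geq\nu(\U_i)$, and the lemma follows from~\eqref{cuts}.
\end{proof}

For $0\leq i\leq n$ let $v_i=\max\{0,1-\ell_{i+k}/\ell_i\}$. The ratio $\ell_{i+k}/\ell_i$ is non-increasing in $i$, so $v_i$ is non-decreasing. Double counting gives $|\nabla^k\G|\geq|\G|\,\ell_{i+k}/\ell_i$ for $\G\subseteq\cL_i$. By~\eqref{hall},
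\begin{equation}\label{lym}
\delta(\X)\leq v_i|\X|\qquad\text{for every }\X\subseteq\cL_i.
\end{equation}
We use this on all layers except $\cL_q$, pairing them as in Katona's proof of his intersection theorem.

\begin{claim}\label{pairs}
Let $\U$ be $t$-intersecting and $1\leq s\leq h$. Then $|\U_{q-s}|+|\U_{q+s}|\leq\ell_{q+s}$. If $t\geq2$, equality forces $\U_{q-s}=\emptyset$.
\end{claim}

\begin{proof}
Put $i=q-s$. If $i<t$ then $\U_i$ is empty. Otherwise, Katona's intersecting shadow theorem~\cite{katona}, applied to the $t$-intersecting family $\U_i$ of $i$-sets, states that
$$|\partial^{t-1}\U_i|\geq\frac{i}{i-t+1}\,|\U_i|.$$
The complement of a set in $\partial^{t-1}\U_i$ has size $n-i+t-1=q+s$. It meets some member of $\U_i$ in only $t-1$ elements, so it does not belong to $\U$. Both assertions follow.
\end{proof}

Now let $\F$ be $t$-intersecting and $k$-Sperner, and define $\U$ as in Lemma~\ref{halllemma}. Then $\U$ is $t$-intersecting. In particular it has no set of size less than $t=q-h+1$, and $\delta(\U_q)\leq g(n,t,k)$ by~\eqref{hall}. Combining Lemma~\ref{halllemma}, inequality~\eqref{lym}, the monotonicity of $v_i$ and Claim~\ref{pairs}, we obtain
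\begin{equation}\label{chainofineq}
\begin{split}
|\F|&\leq\delta(\U_q)+\sum_{s=1}^hv_{q+s}\left(|\U_{q-s}|+|\U_{q+s}|\right)\\
&\leq g(n,t,k)+\sum_{s=1}^h\left(\ell_{q+s}-\ell_{q+s+k}\right)=g(n,t,k)+\sum_{i=1}^k\ell_{q+i}.
\end{split}
\end{equation}
This proves Conjecture~\ref{franklconj}.

It remains to find $g(n,t,k)$. Note that $n=2h+t-1\geq2h$. For $A,B\in\cL_q$ we have $|A^c\cap B^c|=|A\cap B|-t+1$, so $\G\subseteq\cL_q$ is $t$-intersecting if and only if the complements of its members form an intersecting subfamily of $\cL_h$. Complementation turns $\nabla^k$ into $\partial^k$. Moreover $A\in\G_r$ if and only if $A^c$ contains at least $h-r$ of the last $2(h-r)-1$ elements of $[n]$, so $\G_r$ corresponds to a copy of $\HH_{h-r}$. Theorem~\ref{shadow}~(a) now gives
$$g(n,t,k)=\max_r\left(|\G_r|-|\nabla^k\G_r|\right).$$
As $|\F_r|=|\G_r|-|\nabla^k\G_r|+\sum_{i=1}^k\ell_{q+i}$, the proof is complete.\hfill\qed

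\section{Proof of Theorem~\ref{main} (b)}

Let $t,k\geq2$, let $\F$ be an extremal family, and keep the notation of Section~\ref{secA}. Every inequality leading to~\eqref{chainofineq} is now an equality. Since $v_{q+s}>0$, Claim~\ref{pairs} shows that $\U_i=\emptyset$ for $i<q$ and $\U_i=\cL_i$ for $i>q$. Also $\delta(\U_q)=g(n,t,k)$, so $\U_q$ contains a family attaining $g(n,t,k)$. By Theorem~\ref{shadow}~(b) we may permute the ground set so that this family is $\G_r$.

No set can be added to $\HH_j$ without destroying the intersection property, because the complement of any $h$-set outside $\HH_j$ contains a member of $\HH_j$. Hence $\G_r$ is a maximal $t$-intersecting subfamily of $\cL_q$, and $\U_q=\G_r$. Finally, equality in Lemma~\ref{halllemma} gives
\begin{equation}\label{mincut}
|\Z(i)|=\nu(\U_i)=|\nabla^k\U_i|\qquad\text{for all }i\geq q.
\end{equation}
For $i=q$ the second equality holds because $\delta(\G_r)=|\G_r|-|\nabla^k\G_r|$. For $i>q$ it follows from~\eqref{hall} and~\eqref{lym}.

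We need one more tool. A graded poset has the \emph{normalized matching property} if every subset of a layer is comparable with at least the same proportion of the next layer. By Hall's theorem, the uniform distributions on two consecutive layers can then be coupled so that the two elements are always comparable. Harper~\cite{harper} and Hsieh and Kleitman~\cite{hk} proved that if two graded posets have the normalized matching property and log-concave layer sizes, then their product has both properties too.

\begin{claim}\label{uniquecut}
For every $i\geq q$ we have $\Z(i)=\nabla^k\U_i$.
\end{claim}

\begin{proof}
By~\eqref{mincut} we may assume that $i+k\leq n$. We first show that there is a random saturated chain $A_0\subset\dots\subset A_k$ with $A_s$ uniform on $\nabla^s\U_i$, and that
\begin{equation}\label{strict}
|\nabla^s\U_i|>|\nabla^k\U_i|\qquad\text{for }0\leq s<k.
\end{equation}
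For $i>q$ the families $\nabla^s\U_i$ are full layers above the middle, and both statements are clear. For $i=q$ they are layers of $\A_r$. This poset is the product of a union of top layers of one Boolean lattice with another Boolean lattice. So it has the normalized matching property, which provides the chain, and its layer sizes are log-concave. Since $k\geq 2$,
$$|\G_r|-|\nabla^k\G_r|\geq|\G_0|-|\nabla^k\G_0|=\binom{2h-1}{h-1}-\binom{2h-1}{h-1+k}>0,$$
and log-concavity yields~\eqref{strict}.

The random chain always meets $\Z(i)$. Therefore, by~\eqref{strict} and~\eqref{mincut},
$$1\leq\sum_{s=1}^k\frac{|\Z(i)\cap\nabla^s\U_i|}{|\nabla^s\U_i|}\leq\frac{|\Z(i)|}{|\nabla^k\U_i|}=1.$$
The middle inequality is strict unless $\Z(i)\subseteq\nabla^k\U_i$. The two families have the same size, so they are equal.
\end{proof}

By Claim~\ref{uniquecut}, the family $\Z^k=\nabla\V^k$ contains $\nabla^k\G_r$ and all layers above $\cL_{q+k}$. No member of $\F$ lies in $\nabla\V^k$, as it would complete a chain of $k+1$ members. Since $\F\subseteq\U$, it follows that $\F\subseteq\F_r$, and hence $\F=\F_r$.\hfill\qed

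\section{Proof of Theorem~\ref{whichr}}

Write $f(r)=|\G_r|-|\nabla^k\G_r|$, which differs from $|\F_r|$ by a constant. For an integer $y\geq1$ let
$$\rho(y)=\binom{2y-1}{y-1+k}\Big/\binom{2y-1}{y-1}=\prod_{i=0}^{k-1}\frac{y-i}{y+i}.$$

\begin{claim}\label{difference}
Let $1\leq r\leq h-1$ and $y=h-r$. Then $f(r)-f(r-1)$ has the same sign as
$$(t-1)(y+k)\bigl(1-\rho(y)\bigr)-2kr\rho(y).$$
\end{claim}

\begin{proof}
A set in $\A_r\setminus\A_{r-1}$ has $t+r-2$ elements in $[t+2r-2]$ and contains the next two elements of $[n]$. A set in $\A_{r-1}\setminus\A_r$ has $t+r-1$ elements in $[t+2r-2]$ and contains neither of the next two. There are $2y-1$ further elements, so $f(r)-f(r-1)$ equals
$$\binom{t+2r-2}{r}\left[\binom{2y-1}{y-1}-\binom{2y-1}{y-1+k}\right]-\binom{t+2r-2}{r-1}\left[\binom{2y-1}{y}-\binom{2y-1}{y+k}\right].$$
Dividing by the positive number $\frac1r\binom{t+2r-2}{r-1}\binom{2y-1}{y}$ leaves
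$$(t+r-1)\bigl(1-\rho(y)\bigr)-r\left(1-\frac{y-k}{y+k}\,\rho(y)\right)=(t-1)\bigl(1-\rho(y)\bigr)-\frac{2kr}{y+k}\,\rho(y).\qedhere$$
\end{proof}

If $y<k$ then $\rho(y)=0$, and so $f(r)\geq f(r-1)$. If $y\geq k$ then $f(r)-f(r-1)$ has the sign of $\Gamma(y)-2kr$, where
$$\Gamma(y)=(t-1)(y+k)\left(\prod_{i=0}^{k-1}\frac{y+i}{y-i}-1\right).$$
For real $y>k-1$, each factor $\frac{y+i}{y-i}$ is a power series in $1/y$ with constant term $1$ and non-negative coefficients. Hence $\Gamma$ is a power series in $1/y$ with non-negative coefficients, and in particular it is convex. So $\Gamma(y)-2k(h-y)$ is convex too, and the values of $r$ with $f(r)<f(r-1)$ form an interval, possibly empty. Thus $f$ is non-decreasing up to $r^*$, then strictly decreasing for a while, and then non-decreasing up to $h-1$. This proves part~(a).

For part~(b), put $D=(t-1)(k-1)$ and $r_0=\lfloor D/2\rfloor$. The hypothesis gives $h\geq2tk^3$, while
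$$Dk^2+k(k-1)+r_0+1\leq(t-1)k^3+k^2<h.$$
So for every $r\leq r_0+1$ the number $y=h-r$ satisfies $y-k(k-1)>Dk^2$, and in particular $y\geq k$.

Suppose that $1\leq r\leq r_0$. Since $1/\rho(y)\geq1+k(k-1)/y$ and $D>0$, we have $\Gamma(y)>kD\geq2kr$. Hence $f(r)>f(r-1)$. Now let $r=r_0+1$. Since $\rho(y)\geq1-k(k-1)/y$, we have
$$\Gamma(y)\leq\frac{kD(y+k)}{y-k(k-1)}=kD+\frac{Dk^3}{y-k(k-1)}<k(D+1)\leq2kr.$$
Hence $f(r_0+1)<f(r_0)$, and $r^*=r_0$.

Finally, $f(h-1)=\binom{n-1}{h-1}-\ell_{h-k}$. Here $\binom{n-1}{h-1}\leq\ell_h/2$, whereas
$$\frac{\ell_{h-k}}{\ell_h}=\prod_{i=0}^{k-1}\frac{h-i}{h+t+i}\geq1-\frac{k(t+k-1)}{h}\geq\frac12.$$
Thus $f(h-1)\leq0\leq f(0)\leq f(r_0)$, and $f(0)>0$ when $k\geq2$. Together with the shape of $f$ found above, this proves part~(b).\hfill\qed

\section{Proof of Theorem~\ref{shadow}}\label{secShadow}

In this section $h,k\geq1$ and $n\geq2h$ are arbitrary. Put $\Phi(\HH)=|\HH|-|\partial^k\HH|$, and call an intersecting family $\HH\subseteq\cL_h$ \emph{optimal} if it maximizes $\Phi$ among such families. Note that
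\begin{equation}\label{positive}
\Phi(\HH_h)=\binom{2h-1}{h}-\binom{2h-1}{h-k}\geq0,\qquad\text{with strict inequality for }k\geq2.
\end{equation}

We identify a set $A\subseteq[n]$ with its \emph{walk} $a=(a_0,\dots,a_n)$, where $a_m=2|A\cap[m]|-m$. The walk of an $h$-set starts at $0$ and ends at $2h-n\leq0$. Write $A\preceq B$ if $a_m\leq b_m$ for all $m$. A uniform family is \emph{shifted} if, whenever it contains $A$, it contains every set $B\succeq A$ of the same size.

For $x<y$, the shift $S_{xy}$ replaces $y$ by $x$ in each member that contains $y$ but not $x$, provided that the new set is not already present. We use the following standard facts, see~\cite{frankl87}. Shifts preserve size and the intersection property, they satisfy $\partial^kS_{xy}(\HH)\subseteq S_{xy}(\partial^k\HH)$, and finitely many of them make any uniform family shifted. Consequently shifts preserve optimality, and some optimal family is shifted.

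The next two claims are also standard, and we include their short proofs. Say that $A$ and $B$ (possibly equal) \emph{clash} if $a_m+b_m\leq0$ for all $m$.

\begin{claim}\label{clash}
A shifted family $\HH\subseteq\cL_h$ is intersecting if and only if no two of its members clash.
\end{claim}

\begin{proof}
Disjoint sets clash. Conversely, suppose that $A,B\in\HH$ clash, so that $|B\cap[m]|\leq|A^c\cap[m]|$ for all $m$. Let $B'$ consist of the $h$ smallest elements of $A^c$. Then $B'\succeq B$, so $B'\in\HH$, and $B'$ is disjoint from $A$.
\end{proof}

Let $p(A)$ be the largest $p\geq0$ with $[p]\subseteq A$, and give $A$ the \emph{weight} $w(A)=1-\binom{p(A)}{k}$. Observe that $A\preceq B$ implies $w(A)\geq w(B)$. The weight of a family is the sum of the weights of its members.

\begin{claim}\label{weight}
Every shifted uniform family $\X$, on any ground set $[N]$, satisfies $|\X|-|\partial^k\X|=w(\X)$.
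\end{claim}

\begin{proof}
Let the members of $\X$ have size $i$. If $k>i$ both sides equal $|\X|$. Otherwise, for an $(i-k)$-set $C$ let $C^+$ be obtained by adding the $k$ smallest elements outside $C$. Every $i$-set $A\supset C$ satisfies $A\preceq C^+$, so $C\in\partial^k\X$ if and only if $C^+\in\X$. Moreover $C^+=A$ if and only if $C$ arises from $A$ by deleting $k$ elements of $[p(A)]$. Hence $|\partial^k\X|=\sum_{A\in\X}\binom{p(A)}{k}$.
\end{proof}

\subsection{Compressing walks towards the middle}

Let $1\leq m\leq n-1$. A walk is \emph{movable at $m$} if $a_{m-1}=a_{m+1}\neq0$. In that case there are two possible values for $a_m$. The \emph{inward} map $I_m$ resets $a_m$ to the one nearer to $0$, and the \emph{outward} map $O_m$ resets it to the other one. Both maps fix the walks that are not movable at $m$. They are defined for all subsets of $[n]$, they preserve size, and they commute with the reflection $a\mapsto-a$. For a map $T$ we write $T^{-1}\HH=\{A\in\cL_h:T(A)\in\HH\}$.

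\begin{lemma}\label{compress}
If $\HH$ is shifted and optimal, then so are $I_m^{-1}\HH$ and $O_m^{-1}\HH$.
\end{lemma}

\begin{proof}
Let $T$ be $I_m$ or $O_m$. We first check that $a\leq b$ implies $Ta\leq Tb$, for arbitrary walks $a$ and $b$. Only position $m$ is in question. If $(Ta)_m>(Tb)_m$, then $(Ta)_m\geq(Tb)_m+2$ by parity. On the other hand,
$$(Ta)_m\leq a_{m\pm1}+1\leq b_{m\pm1}+1\leq(Tb)_m+2.$$
So $a_{m-1},a_{m+1},b_{m-1},b_{m+1}$ are all equal. If their common value is non-zero, then $(Ta)_m=(Tb)_m$. If it is zero, then $T$ fixes both walks. Either way we have a contradiction.

It follows that $T^{-1}\HH$ is shifted. It also follows that $T$ preserves clashes, since $a\leq-b$ implies $Ta\leq T(-b)=-Tb$. By Claim~\ref{clash}, $T^{-1}\HH$ is intersecting.

The $h$-sets that are movable at $m$ fall into pairs $A\prec A'$ whose walks differ only at $m$. One of our two maps sends both members of such a pair to $A$, and the other sends both to $A'$. Hence the pair contributes
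$$\bigl(w(A)-w(A')\bigr)\bigl(\mathbf{1}_{\HH}(A')-\mathbf{1}_{\HH}(A)\bigr)\geq0$$
to $w(I_m^{-1}\HH)+w(O_m^{-1}\HH)-2w(\HH)$. All other sets contribute zero. By Claim~\ref{weight},
$$\Phi(I_m^{-1}\HH)+\Phi(O_m^{-1}\HH)\geq2\Phi(\HH).$$
Neither term on the left exceeds $\Phi(\HH)$, so both are equal to it.
\end{proof}

The \emph{pattern} of an $h$-set $A$ is
$$\sigma(A)=\{j\in[h]:a_{2j-1}>0\}=\{j\in[h]:A\in\HH_j\}.$$
The maps $I_m$ and $O_m$ preserve patterns: if $m$ is odd and $a$ is movable at $m$, then $|a_{m-1}|\geq2$, so the sign of $a_m$ does not change. For $S\subseteq[h]$ let
$$A_S=\{2j-1:j\in S\}\cup\{2j:j\in[h]\setminus S\}.$$
This set has pattern $S$. If $S\subseteq S'$ then $A_S\preceq A_{S'}$, and if $S\cap S'=\emptyset$ then $A_S$ and $A_{S'}$ clash.

\begin{lemma}\label{patterns}
Let $\HH$ be shifted and optimal, and let $\cS=\{S\subseteq[h]:A_S\in\HH\}$. Then $\cS$ is intersecting and closed under taking supersets, and
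$$\HH^*=\{A\in\cL_h:\sigma(A)\in\cS\}$$
is shifted and optimal.
\end{lemma}

\begin{proof}
The properties of $\cS$ follow from the preceding remarks and Claim~\ref{clash}. Let $R$ be the map that applies $I_1,\dots,I_{n-1}$ in turn, and repeats this $n^2$ times. Every inward move that changes a walk decreases $\sum_m|a_m|$. Hence $R(A)$ is fixed by every $I_m$.

Consider an $h$-set whose walk is fixed by every $I_m$. Once $|a_m|$ reaches $2$, it must increase at every later step, since a first turning point could be moved inward. As $a_n=2h-n$, the value $2$ can therefore be reached only at time $2h+2$. Thus $a_2=a_4=\dots=a_{2h}=0$, and the set is of the form $A_S$. This shows that $R(A)=A_{\sigma(A)}$, so $\HH^*=R^{-1}\HH$. Now apply Lemma~\ref{compress} repeatedly.
\end{proof}

\subsection{Proof of part (a)}

By Lemma~\ref{patterns} we may assume that $\HH=\{A:\sigma(A)\in\cS\}$ is shifted and optimal, where $\cS$ is intersecting and closed under taking supersets. If $\cS$ is empty we are done by~\eqref{positive}. Otherwise let $j\geq1$ be least with $[j]\in\cS$. We will show that $w(\HH)\leq w(\HH_j)$. As $\HH_j$ is shifted, this suffices by Claim~\ref{weight}.

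For $A\in\cL_h$ let $\tau$ be the last time before $2j-1$ at which its walk is zero, and let $\zeta$ be the last time overall at which it is zero. Both are even, and the walk is negative after time $\zeta$. There are three cases.

\medskip\noindent
\textbf{Case 1:} $\tau=0$. The walk has constant sign at times $1,\dots,2j-1$. If it is positive, then $\sigma(A)\supseteq[j]$ and $A$ belongs to both $\HH$ and $\HH_j$. If it is negative, then $\sigma(A)$ is disjoint from $[j]$ and $A$ belongs to neither.

\medskip\noindent
\textbf{Case 2:} $\zeta=\tau>0$. Now $\sigma(A)\subseteq[j-1]$. By the minimality of $j$, the set $A$ belongs to neither family.

\medskip\noindent
\textbf{Case 3:} $0<\tau<2j-1<\zeta$. Group these sets according to $\tau$ and $B=A\setminus[\tau]$. The group of $(\tau,B)$ consists of all sets $X\cup B$ with $X\in\binom{[\tau]}{\tau/2}$, and its members have the same walk from time $\tau$ onwards.

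Let $\bar A=A\,\triangle\,[\zeta]$, the $h$-set obtained by reflecting the walk of $A$ up to time $\zeta$. The map $A\mapsto\bar A$ is an involution which preserves $\tau$ and $\zeta$. It sends the group of $(\tau,B)$ onto the group of some $(\tau,\bar B)$. Since it changes the sign of $a_{2j-1}$, the family $\HH_j$ contains one of these two groups and is disjoint from the other. Let
$$\X=\left\{X\in\tbinom{[\tau]}{\tau/2}:X\cup B\in\HH\right\},\qquad\X'=\left\{X\in\tbinom{[\tau]}{\tau/2}:X\cup\bar B\in\HH\right\}.$$
The sets $A$ and $\bar A$ clash, so at most one of them is in $\HH$. Therefore
\begin{equation}\label{half}
|\X|+|\X'|\leq\binom{\tau}{\tau/2}.
\end{equation}

Both $\X$ and $\X'$ are shifted. Also $w(X\cup B)=w(X\cup\bar B)=w(X)$, because $X\neq[\tau]$. Put
$$\theta=1-\binom{\tau}{\tau/2-k}\Big/\binom{\tau}{\tau/2}>0.$$
By Claim~\ref{weight} and double counting, $w(\X)=|\X|-|\partial^k\X|\leq\theta|\X|$, and likewise for $\X'$. A full group has weight exactly $\theta\binom{\tau}{\tau/2}$. So by~\eqref{half}, the weight of $\HH$ on the two groups is at most that of $\HH_j$.

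\medskip
Summing over all cases gives $w(\HH)\leq w(\HH_j)$.\hfill\qed

\subsection{Proof of part (b)}

Let $n>2h$ and $k\geq2$. By~\eqref{positive}, optimal families are non-empty. We retrace the three steps of the proof in reverse order.

\begin{claim}\label{dictator}
If $\HH$ is shifted and optimal, then $\HH^*=\HH_j$ for some $j$.
\end{claim}

\begin{proof}
Apply the proof of part (a) to $\HH^*$, with $\cS$ and $j$ as defined there. Optimality and $\theta>0$ force equality in~\eqref{half}. So for every set $A$ in Case~3, one of $A$ and $\bar A$ lies in $\HH^*$.

We claim that $\{j\}\in\cS$, which is clear if $j=1$. For $j\geq2$ take an $h$-set $A$ with $A\cap[2j]=\{2,4,\dots,2j-2,2j-1\}$ whose walk is negative after time $2j$. Such a set exists because $n>2h$: let the walk descend from $0$ to $2h-n$, and then alternate down and up steps. This set falls under Case~3, with $\sigma(A)=\{j\}$ and $\sigma(\bar A)=[j-1]\notin\cS$. Hence $\{j\}\in\cS$. Since $\cS$ is intersecting and closed under taking supersets, it consists of all sets containing $j$.
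\end{proof}

We call this $j$ the \emph{index} of $\HH$. Thus $A_S\in\HH$ if and only if $j\in S$.

\begin{claim}\label{shiftedunique}
A shifted optimal family of index $j$ is equal to $\HH_j$.
\end{claim}

\begin{proof}
Let $\HH$ be such a family. We first show that $O_m^{-1}\HH$ also has index $j$. Suppose that its index is $j'\neq j$. We can choose $S\subseteq[h]$ containing exactly one of $j,j'$ so that $A_S$ is not movable at $m$. Indeed, if $m$ is odd or $m>2h$, then no $A_S$ is movable. If $m=2i<2h$, it suffices that $S$ also contains exactly one of $i,i+1$. If $m=2h$, it suffices that $h\in S$. For this $S$, the set $A_S$ lies in both or neither of $\HH$ and $O_m^{-1}\HH$, contradicting the definition of the index.

Now let $A\in\cL_h$. Undoing the inward moves that take $A$ to $A_{\sigma(A)}$, we find a composition $T$ of outward maps with $T(A_{\sigma(A)})=A$. The family $T^{-1}\HH$ is shifted and optimal, and has index $j$. Hence $A\in\HH$ if and only if $j\in\sigma(A)$.
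\end{proof}

Every optimal family can be made shifted by a sequence of shifts, so the next claim finishes the proof.

\begin{claim}
If $\HH$ is optimal and $\HH'=S_{xy}(\HH)$ is a permuted copy of $\HH_j$, then so is $\HH$.
\end{claim}

\begin{proof}
Write $\HH'=\{A\in\cL_h:|A\cap Y|\geq j\}$, where $|Y|=2j-1$. We may assume that $\HH\neq\HH'$, and this forces $x\in Y$ and $y\notin Y$. Let $Y'=Y\setminus\{x\}$ and $W=[n]\setminus(Y\cup\{y\})$. The two families can differ only on the sets $E\cup D\cup\{x\}$ and $E\cup D\cup\{y\}$, where $E\in\binom{Y'}{j-1}$ and $D\in\binom{W}{h-j}$. For each $(E,D)$ exactly one of these two sets is in $\HH$, and we colour $(E,D)$ by $x$ or $y$ accordingly. It suffices to show that the colouring is constant.

We first show that the colour does not depend on $E$. This is trivial for $j=1$, so let $j\geq2$. Then $j>k$. For otherwise $\partial^k\HH_j=\cL_{h-k}=\partial^k\HH_1$, while $|\HH_j|<|\HH_1|$ by the equality case of the Erd\H{o}s--Ko--Rado theorem, so $\HH_j$ would not be optimal.

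Suppose that $(E,D)$ and $(E',D)$ have different colours, where $|E\cap E'|=j-2$. Choose $C\subseteq E\cap E'$ of size $j-1-k$. Both $C\cup D\cup\{x\}$ and $C\cup D\cup\{y\}$ lie in $\partial^k\HH$, so the latter lies in $S_{xy}(\partial^k\HH)$. It has fewer than $j-k$ elements in $Y$, so it does not lie in $\partial^k\HH'$. Hence $|\partial^k\HH'|<|\partial^k\HH|$, contradicting the optimality of $\HH$. Any two choices of $E$ are connected by exchanges of single elements, so the colour depends only on $D$.

If $D$ and $D'$ are disjoint, then $(E,D)$ and $(Y'\setminus E,D')$ have the same colour, because $\HH$ is intersecting. Since $|W|=n-2j>2(h-j)$, the Kneser graph on $\binom{W}{h-j}$ is connected. Hence the colouring is constant.
\end{proof}

\section{Open problems}

By Theorem~\ref{whichr}~(b), for fixed $t$ and $k$ and large $n$ the best family depends on a bounded number of coordinates, apart from its restriction on sizes. For $t\geq2$ and $k\geq h$, Claim~\ref{difference} shows that $\F_{h-1}$ is best instead. Theorem~\ref{whichr}~(a) reduces any given instance to one comparison, but we have not located the transition.

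\begin{ques}
Fix $t\geq2$. Asymptotically, what is the least $k=k(n)$ for which $\F_{h-1}$ is a largest $t$-intersecting $k$-Sperner family?
\end{ques}

Theorem~\ref{shadow} gives the smallest possible $k$-th shadow of an intersecting family of size $|\HH_j|$ whenever $j$ attains the maximum there. One may hope for the same conclusion at other values of $j$ by changing the coefficient of the shadow. Our proof of part (a) works unchanged for $|\HH|-\lambda|\partial^k\HH|$ when $0\leq\lambda\leq1$. For $\lambda>1$ the quantity corresponding to $\theta$ can be negative.

\begin{ques}
Let $n\geq2h$ and $\lambda>1$. Is the maximum of $|\HH|-\lambda|\partial^k\HH|$ over intersecting families $\HH\subseteq\cL_h$ always attained by the empty family or by some $\HH_j$?
\end{ques}

Finally, it would be interesting to have a counting version of Milner's theorem, in the spirit of~\cite{bpw,kleitman}.

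\begin{ques}
Given $n$, $t$ and $M$, what is the least number of comparable pairs in a $t$-intersecting family of $M$ subsets of $[n]$?
\end{ques}

\end{document}
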